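\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Announce}[2]{\medskip\par\noindent
  {\bf Theorem \ref{#1}} (Behrstock--Neumann){\bf .}
  {\itshape #2}\par\medskip}

\begin{document}
\title[Quasi-isometries of graph manifolds]
{Quasi-isometries of graph manifolds from finite covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Behrstock and Neumann that
  classifies the fundamental groups of non-geometric graph manifolds,
  with or without boundary, up to quasi-isometry, and their universal
  covers up to bilipschitz homeomorphism. The original argument rests
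  on an infinite sequence of moves on a fattened tree. We replace that
  sequence by a homeomorphism between finite covers of two compact
  surfaces, which multiplies the length of each boundary circle by $N$
  or by $1/N$.
\end{abstract}
\maketitle

One of the tasks in Gromov's program for studying finitely generated
groups as metric spaces \cite{Gromov} is to sort a given family of
groups into quasi-isometry classes. For fundamental groups of graph
manifolds this was done by Behrstock and Neumann \cite{BN}. The
purpose of this paper is to prove their theorem more simply.

By a \emph{non-geometric graph manifold} we mean a compact connected
irreducible $3$-manifold $M$, with boundary a possibly empty union of
tori and Klein bottles, whose geometric decomposition is non-trivial
and has only Seifert pieces. It need not be orientable. The
decomposition is along $\pi_1$-injective tori and Klein bottles, its
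pieces have hyperbolic base orbifolds, and it lifts to the geometric
decomposition of any finite cover (see \cite[Section~4]{NS}). We give
the universal cover $\tilde M$ a Riemannian metric lifted from $M$.
For closed manifolds the classification takes the following form,
which had been asked for by Kapovich and Leeb \cite{KL98}.

\Announce{th:closed}{The universal covers of closed non-geometric
  graph manifolds form a single bilipschitz homeomorphism class, so
  their fundamental groups form a single quasi-isometry class.}

In general the answer involves graphs whose vertices are colored black
and white. The \emph{decomposition graph} $\Gamma(M)$ has the pieces of
$M$ as vertices and the decomposing surfaces as edges, a one-sided
surface giving a loop. A piece is black if it meets $\partial M$ and
white otherwise. The lifts of the decomposing surfaces to $\tilde M$
are planes, called \emph{walls}, and they cut $\tilde M$ into
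\emph{blocks}. The dual tree, colored by the same rule, is the
\emph{Bass--Serre tree} $BS(M)$.

A color-preserving graph homomorphism is a \emph{weak covering} if,
for each vertex $v$, it maps the edges at $v$ onto the edges at the
image of $v$. Weak coverings generate an equivalence relation on
connected countable two-colored graphs, called \emph{bisimilarity}. A
graph is \emph{minimal} if every graph bisimilar to it weakly covers
it. The class of a finite graph has exactly one minimal member up to
isomorphism.

\Announce{th:main}{For non-geometric graph manifolds $M$ and $M'$,
  each of these conditions implies the others:
  \begin{enumerate}
  \item There is a bilipschitz homeomorphism $\tilde M\to\tilde M'$.
  \item There is a quasi-isometry $\pi_1(M)\to\pi_1(M')$.
  \item There is a color-preserving isomorphism $BS(M)\to BS(M')$.
  \item The bisimilarity classes of $\Gamma(M)$ and $\Gamma(M')$ have
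    isomorphic minimal graphs.
  \end{enumerate}}

The main work is to construct the homeomorphism in (1). Each block has
the form $X\times\R$, where $X$ is the universal cover of a compact
surface with boundary. One builds the map a block at a time, and the
danger is that distortion accumulates. Behrstock and Neumann prevent
this by showing that an arbitrary bilipschitz map of one boundary line
extends over $X$, with a constant on the other lines that does not
depend on the given map \cite[Theorems 1.2 and 1.3]{BN}. Their proof
performs infinitely many splitting moves on a fattened tree. These
correct first the density of vertices along one line and then the
labels next to every line, and their overlaps must be controlled.
Later generalizations \cite{BJN,BN2,CM} build on this theorem or on
its technique.

Our observation is that much less is needed. It is enough to have one
class of uniformly bilipschitz maps of lines that reproduces itself
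under extension. For large $N$, the affine maps of slope $\pm N$ or
$\pm1/N$ form such a class, and the extensions can be lifted from
\emph{compact} surfaces. We pass to finite covers of the two base
surfaces in which every boundary circle has length $1$ or $N$, and we
match short circles with long ones and long circles with short ones.
Making the numbers agree amounts to solving two linear equations in
two unknowns. The classification of surfaces then provides the map.

Apart from standard facts about surfaces and $3$-manifolds, we quote
two results of Kapovich and Leeb, both of which are also quoted in
\cite{BN}. One provides a convenient finite cover (Lemma
\ref{le:product}). The other says that quasi-isometries preserve
blocks (Theorem \ref{th:KL}), and is used only for
(2)$\Rightarrow$(3). Everything else is proved here, including the
reduction to flip gluings and the fact that quasi-isometries preserve
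the colors.

\subsection*{Acknowledgments}
The induction over labeled blocks in Section \ref{sec:gluing} and the
results of Section \ref{sec:graphs} are due to Behrstock and Neumann.
The idea of shearing the blocks until every gluing is a flip is from
Kapovich and Leeb \cite{KL98}; Lemma \ref{le:shear} is a combinatorial
way to carry it out. Lemma \ref{le:cover} is an easy case of a
well-known fact \cite[Lemma 3.2]{Neumann}. In that paper Neumann
combines it with linear equations for two kinds of boundary curves in
order to build immersed surfaces. The part we believe to be new is
Theorem \ref{th:extend}, with its proof by finite covers and its use
in place of the extension theorems of \cite{BN}.

\section{Extending maps of boundary lines}\label{sec:extend}

We start with a supply of finite covers.

\begin{lemma}\label{le:cover}
  Let $S$ be a compact connected orientable surface of genus $g\ge2$
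  with non-empty boundary, and let $d$ be a positive integer. Assign
  to each boundary circle a partition of $d$ in which every part
  occurs an even number of times. Then $S$ has a connected $d$-fold
  cover in which the degrees of the circles over each boundary circle
  form the assigned partition.
\end{lemma}

\begin{proof}
  The group $\pi_1(S)$ has generators $x_1,y_1,\dots,x_g,y_g$ and
  $z_1,\dots,z_n$, where the $z_j$ represent the boundary circles, and
  the single relation $\prod[x_i,y_i]=\prod z_j$. We need a transitive
  action on $d$ points in which each $z_j$ has the assigned cycle type.

  By hypothesis we can send $z_j$ to a permutation of that type of the
  form $(\sigma_j,\sigma_j)\in\Sym(d/2)\times\Sym(d/2)\subset\Sym(d)$.
  Put $\sigma=\prod\sigma_j$. The permutations $(1,\sigma)$ and
  $(\sigma,1)^{-1}$ have the same cycle type, so they are conjugate in
  $\Sym(d)$. Hence $(\sigma,\sigma)=(\sigma,1)(1,\sigma)$ is a
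  commutator $[\xi,\eta]$. Send $x_1$ to $\xi$, $y_1$ to $\eta$, $x_2$
  to a $d$-cycle, and the remaining $x_i$ and $y_i$ to the identity.
\end{proof}

A \emph{labeled surface} will mean a surface $S$ as in the lemma, with
a hyperbolic metric in which every boundary circle is a geodesic of
length $1$, and with a label attached to each boundary circle.
Different circles may have the same label. The metric and the labels
lift to all covers of $S$.

An \emph{$N$-map} is a homeomorphism between two lines, or between two
circles, that either multiplies all lengths by $N$ or multiplies all
lengths by $1/N$.

\begin{theorem}\label{th:extend}
  Let $S$ and $S'$ be labeled surfaces on which the same set of labels
  occurs, and let $X$ and $X'$ be their universal covers. For every
  sufficiently large integer $N$ there is a $K$ with the following
  property. Any $N$-map $\phi\co\ell\to\ell'$ between equally labeled
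  boundary lines of $X$ and $X'$ extends to a label-preserving
  $K$-bilipschitz homeomorphism $X\to X'$ that is an $N$-map on every
  boundary line.
\end{theorem}

\begin{proof}
  \emph{Step 1: two finite covers.} Put $e=-\chi(S)$ and
  $e'=-\chi(S')$. For each label $c$, let $n_c$ and $n'_c$ be the
  numbers of circles labeled $c$ in $S$ and $S'$. The equations
  \[
    s_c+Nt_c=ke'n_c,\qquad Ns_c+t_c=ken'_c
  \]
  have the solution
  \[
    s_c=k\,\frac{Nen'_c-e'n_c}{N^2-1},\qquad
    t_c=k\,\frac{Ne'n_c-en'_c}{N^2-1}.
  \]
  Let $N\ge2$ be any integer for which all the numerators are
  positive, and take $k=2(N^2-1)\prod_c n_cn'_c$. Then $s_c$ and $t_c$
  are positive multiples of $2n_cn'_c$.

  By Lemma \ref{le:cover} there is a connected cover $R\to S$ of
  degree $ke'$ which has, over each circle labeled $c$, exactly
  $s_c/n_c$ circles of length $1$ and $t_c/n_c$ of length $N$.
  Likewise there is a connected cover $R'\to S'$ of degree $ke$ which
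  has, over each circle labeled $c$, exactly $s_c/n'_c$ circles of
  length $N$ and $t_c/n'_c$ of length $1$. Call the circles of length
  $1$ \emph{short} and the others \emph{long}. The circles labeled $c$
  are counted as follows:
  \[
    \begin{array}{c|cc}
      &\text{short}&\text{long}\\ \hline
      R& s_c&t_c\\
      R'& t_c&s_c
    \end{array}
  \]
  Since also $\chi(R)=-kee'=\chi(R')$, the surfaces $R$ and $R'$ have
  the same genus.

  \emph{Step 2: maps between the covers.} Let $b\subset\partial R$ and
  $b'\subset\partial R'$ be equally labeled circles, one short and one
  long, and let $\psi\co b\to b'$ be an $N$-map. Orient $R$ and $R'$
  so that $\psi$ preserves the boundary orientations. By the table,
  $\psi$ extends to a homeomorphism $\partial R\to\partial R'$ that
  preserves labels and orientations and is an $N$-map on each circle.
  By the classification of surfaces, this extends to a diffeomorphism
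  $\Psi\co R\to R'$, which is bilipschitz by compactness.

  We can find such extensions, as homeomorphisms, with a bilipschitz
  constant $K$ independent of $\psi$. Indeed, there are finitely many
  pairs $(b,b')$, and for each of them there are two choices of $\psi$
  up to rotation of $b$. The rotation by a distance $\theta\in[0,N]$
  extends to $R$ as $(x,r)\mapsto(x+(1-r)\theta,r)$ on a fixed collar
  $b\times[0,1]$ and as the identity elsewhere. These maps are
  uniformly bilipschitz.

  \emph{Step 3: lifting.} Suppose $\phi$ multiplies lengths by $N$; in
  the other case exchange ``short'' and ``long''. Every boundary
  circle of $S$ has a short circle above it, so $X\to S$ factors
  through a covering $X\to R$ that takes $\ell$ to a short circle
  $b=\ell/\Z$. Similarly $X'\to S'$ factors through a covering
  $X'\to R'$ that takes $\ell'$ to a long circle $b'=\ell'/N\Z$. Then
  $\phi$ descends to an $N$-map $\psi\co b\to b'$. Extend $\psi$ by
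  Step 2, and take the lift $X\to X'$ that agrees with $\phi$ at one
  point of $\ell$. It agrees with $\phi$ on all of $\ell$ and has the
  required properties.
\end{proof}

\begin{remark}
  A single stretch factor would not do. If a homeomorphism between
  finite covers preserves labels and multiplies all boundary lengths
  by $\lambda$, then $n'_c/e'=\lambda n_c/e$ for every $c$. Mixing the
  factors $N$ and $1/N$ lets us realize any rational ratio strictly
  between them, independently for each label.
\end{remark}

\section{Gluing and the closed case}\label{sec:gluing}

In this section we assemble the maps of Theorem \ref{th:extend} into
maps of $3$-manifolds. The construction allows boundary, and its first
consequence will be:

\begin{theorem}\label{th:closed}
  The universal covers of closed non-geometric graph manifolds form a
  single bilipschitz homeomorphism class, so their fundamental groups
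  form a single quasi-isometry class.
\end{theorem}

We use the following topological normalization. Passing to a finite
cover changes neither $\tilde M$ nor its blocks.

\begin{lemma}[Kapovich--Leeb {\cite[Lemma 2.1]{KL98}}]\label{le:product}
  Every non-geometric graph manifold is finitely covered by an
  orientable one in which each piece is the product of a circle with
  an orientable surface of genus at least $2$, and in which the fibers
  from the two sides of each decomposing torus have intersection
  number $\pm1$.
\end{lemma}

Suppose $M$ has this form. Write each piece as $S\times\R/\Z$, and give
$S$ a hyperbolic metric with geodesic boundary circles of length $1$.
Each boundary torus of a piece is then a copy of $\R^2/\Z^2$, and after
an isotopy the gluing maps are linear. The block at a vertex $v$ of
$BS(M)$ is a product $B_v=X_v\times\R$, where $X_v$ is the universal
cover of one of the finitely many surfaces $S$. The path metrics of
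the blocks are uniformly bilipschitz to the product metrics.

Each surface $S$ can be cut into right-angled hexagons along finitely
many disjoint geodesic arcs orthogonal to $\partial S$. We call the
lifts of these arcs \emph{seams}. They cut the universal cover $X$
into hexagons of finitely many shapes, whose sides are alternately
seams and segments of $\partial X$. The dual graph is a trivalent
tree.

\begin{lemma}\label{le:shear}
  Suppose that each boundary line $\ell$ of $X$ is given an
  orientation and a number $p_\ell\in[-P,P]$. Then there is a function
  $h\co X\to\R$, with Lipschitz constant depending only on $S$ and
  $P$, that has constant slope $p_\ell$ along each $\ell$.
\end{lemma}

\begin{proof}
  Let $A$ be $P$ times the largest perimeter of a hexagon. We make $h$
  affine on every seam, with increment at most $A$ in absolute value.
  Put $h=0$ on one seam and move outward through the tree of hexagons.
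  On entering a hexagon we find $h$ defined on one seam only. Going
  around the hexagon, the increment along this seam and the prescribed
  increments along the three boundary segments add up to some $\delta$
  with $|\delta|\le2A$. Give each of the two new seams the increment
  $-\delta/2$. This defines $h$ on the perimeter, affine on each side
  and with uniformly bounded slopes. As there are finitely many
  shapes, it extends over the hexagon with a uniform Lipschitz
  constant.
\end{proof}

A wall between $B_v$ and $B_w$ appears both as
$\ell\times\R\subset X_v\times\R$ and as $m\times\R\subset X_w\times\R$,
where $\ell$ and $m$ are boundary lines. We say that the gluing is a
\emph{flip} if it has the form
\[
  (x,t)\mapsto(\alpha(t),\beta(x))
\]
for isometries $\alpha\co\R\to m$ and $\beta\co\ell\to\R$.

\begin{lemma}\label{le:flip}
  There are uniformly bilipschitz changes of coordinates
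  $(z,t)\mapsto(z,t+h_v(z))$ on the blocks $X_v\times\R$ after which
  every gluing is a flip.
\end{lemma}

\begin{proof}
  Use coordinates $(x,t)$ on $\ell\times\R$ and $(y,u)$ on
  $m\times\R$, where $x$ and $y$ are arclength. The transition from
  the first to the second is affine, and its linear part is one of
  finitely many matrices in $GL_2(\Z)$. The fibers have intersection
  number $\pm1$, so this matrix and its inverse both have upper right
  entry $\pm1$. Thus
  \[
    dy=\pm(dt+p_\ell\,dx),\qquad dx=\pm(du+p_m\,dy),
  \]
  where $p_\ell$ and $p_m$ belong to a fixed finite set of integers.
  Put $p_\ell=0$ when $\ell\times\R$ lies in $\partial\tilde M$, and
  let $h_v$ be the function that Lemma \ref{le:shear} provides on
  $X_v$. In the new coordinates the equations read $dy=\pm dt$ and
  $dx=\pm du$.
\end{proof}

\begin{proposition}\label{prop:glue}
  Let $M$ and $M'$ be non-geometric graph manifolds. If $\Gamma(M)$
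  and $\Gamma(M')$ weakly cover the same two-colored graph $\Gamma$,
  then there is a bilipschitz homeomorphism $\tilde M\to\tilde M'$.
\end{proposition}

\begin{proof}
  A finite covering of manifolds induces a weak covering of
  decomposition graphs. We may therefore assume that $M$ and $M'$ are
  as in Lemma \ref{le:product}, and use the coordinates of Lemma
  \ref{le:flip} on their blocks.

  The \emph{type} of a piece, or of a block above it, is its image in
  $\Gamma$. Label each boundary circle of each base surface by the
  type of the piece on the other side of the corresponding torus, or
  by the symbol $\partial$ if that torus is in the boundary of the
  manifold. By the definition of weak covering, the labels that occur
  for a piece of type $\tau$ are exactly the neighbors of $\tau$ in
  $\Gamma$, together with $\partial$ if $\tau$ is black. So Theorem
  \ref{th:extend} applies to the base surfaces of any two pieces of
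  $M$ and $M'$ of the same type. There are finitely many such pairs.
  Fix an $N$ that works for all of them, and then a $K$ that works for
  all of them.

  Call a map $X_v\times\R\to X_{v'}\times\R$ from a block of
  $\tilde M$ to a block of $\tilde M'$ of the same type \emph{good} if
  it is a product $f\times g$, where $g$ is an $N$-map and $f$ is a
  label-preserving $K$-bilipschitz homeomorphism that is an $N$-map on
  each boundary line. By Theorem \ref{th:extend} we can choose a good
  map on one block.

  Suppose $f\times g\co B_v\to B_{v'}$ is good, and let
  $\ell\times\R=m\times\R$ be the wall between $B_v$ and a neighbor
  $B_w$. Since $f$ preserves labels, the image of this wall is a wall
  $f(\ell)\times\R=m'\times\R$ between $B_{v'}$ and a block $B_{w'}$
  of the same type as $B_w$. Both $m$ and $m'$ are labeled by the
  common type of $B_v$ and $B_{v'}$. If $(\alpha,\beta)$ and
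  $(\alpha',\beta')$ describe the two flips, then in the coordinates
  of $B_w$ and $B_{w'}$ our map of the wall is
  \[
    (\alpha'g\alpha^{-1})\times(\beta'f\beta^{-1})\co\
    m\times\R\to m'\times\R .
  \]
  Both factors are $N$-maps. Extending the first by Theorem
  \ref{th:extend} and keeping the second gives a good map
  $B_w\to B_{w'}$ that agrees with $f\times g$ on the wall.

  Since $BS(M)$ is a tree, repeating this step defines compatible good
  maps on all blocks. Each of them matches the walls of $B_v$
  bijectively with those of $B_{v'}$, so $v\mapsto v'$ is a covering
  map of trees and hence an isomorphism. The good maps therefore form
  a homeomorphism $\tilde M\to\tilde M'$. It is uniformly bilipschitz
  on the blocks, so it is bilipschitz for the path metrics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed}]
  If $M$ is closed, then $\Gamma(M)$ weakly covers the graph with one
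  white vertex and one loop. Apply Proposition \ref{prop:glue} and the
  Milnor--\v Svarc lemma.
\end{proof}

\section{The general case}\label{sec:general}

The equivalence of the two combinatorial conditions is the following
statement, whose proof we postpone to Section \ref{sec:graphs}.

\begin{proposition}\label{prop:minimal}
  The bisimilarity class of a finite connected two-colored graph
  contains a minimal graph, unique up to isomorphism. The minimal
  graphs for $\Gamma(M)$ and $\Gamma(M')$ are isomorphic if and only
  if the two-colored trees $BS(M)$ and $BS(M')$ are.
\end{proposition}

\begin{theorem}\label{th:main}
  For non-geometric graph manifolds $M$ and $M'$, each of these
  conditions implies the others:
  \begin{enumerate}
  \item There is a bilipschitz homeomorphism $\tilde M\to\tilde M'$.
  \item There is a quasi-isometry $\pi_1(M)\to\pi_1(M')$.
  \item There is a color-preserving isomorphism $BS(M)\to BS(M')$.
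  \item The bisimilarity classes of $\Gamma(M)$ and $\Gamma(M')$ have
    isomorphic minimal graphs.
  \end{enumerate}
\end{theorem}

To pass from (2) to (3) we may again take the manifolds to be as in
Lemma \ref{le:product}. The uncolored tree is recovered by the next
theorem, and the colors by the lemma after it.

\begin{theorem}[Kapovich--Leeb {\cite[Theorem 1.1]{KL97}}]\label{th:KL}
  For every quasi-isometry $F\co\tilde M\to\tilde M'$ there is an
  isomorphism $v\mapsto v'$ between the uncolored trees underlying
  $BS(M)$ and $BS(M')$ such that the Hausdorff distance from $F(B_v)$
  to $B_{v'}$ is bounded independently of $v$.
\end{theorem}

\begin{lemma}\label{le:color}
  A vertex $v$ of $BS(M)$ is black if and only if the blocks adjacent
  to $B_v$ can be divided into two non-empty families so that, for
  every $r$, only finitely many pairs of blocks from different
  families are at distance at most $r$.
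\end{lemma}

\begin{proof}
  Call a boundary line $\ell$ of $X_v$ \emph{inner} if $\ell\times\R$
  is a wall, and \emph{outer} otherwise. The adjacent blocks
  correspond to the inner lines. Walls separate $\tilde M$, so the
  distance between two of these blocks equals the distance between the
  corresponding walls. The stabilizer of $B_v$ acts cocompactly on it,
  so points of $B_v$ at bounded distance in $\tilde M$ are at bounded
  distance in $B_v$. It therefore suffices to prove the statement with
  inner lines in place of blocks, and with distance measured in $X_v$.

  Suppose $v$ is black. Join two outer lines by a geodesic arc
  $\gamma$, which separates $X_v$ and misses the inner lines. There
  are inner lines on both sides of $\gamma$, as one sees by moving any
  inner line by high positive and negative powers of a deck
  translation along one of the two outer lines. Divide the inner lines
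  according to their side. If two lines on opposite sides are at
  distance at most $r$, then both meet the closed $r$-neighborhood of
  $\gamma$, and only finitely many lines do so.

  Suppose $v$ is white, so that all lines are inner, and divide them
  into two non-empty families. Call a seam \emph{mixed} if it joins
  lines of different families. Any two lines are connected by a chain
  of seams and lines, so there is a mixed seam. Each hexagon has
  either no mixed seams or exactly two. Following mixed seams through
  the tree of hexagons, we thus find infinitely many of them. Seams
  have bounded length, and different seams join different pairs of
  lines because common perpendiculars are unique. So the finiteness
  condition fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  By the Milnor--\v Svarc lemma, (2) says that $\tilde M$ and
  $\tilde M'$ are quasi-isometric, so it follows from (1). Given (2),
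  the isomorphism of Theorem \ref{th:KL} preserves the criterion of
  Lemma \ref{le:color}, and hence the colors; this is (3). Proposition
  \ref{prop:minimal} shows that (3) implies (4). Given (4), the graphs
  $\Gamma(M)$ and $\Gamma(M')$ weakly cover the same minimal graph,
  and Proposition \ref{prop:glue} gives (1).
\end{proof}

\section{Minimal graphs}\label{sec:graphs}

Graphs in this section are two-colored, connected and countable, and
may have loops and multiple edges. Isomorphisms preserve colors.
Lifting paths shows that a weak covering is onto on vertices and on
edges.

Call a weak covering $T\to\Gamma$ \emph{full} if $T$ is a tree and,
for each vertex $v$ of $T$, every edge at the image of $v$ has
infinitely many preimages at $v$. Every $\Gamma$ has a full cover,
namely the universal cover of the graph obtained by taking countably
infinitely many copies of each edge. The map $BS(M)\to\Gamma(M)$ is
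also full, since each boundary component of a piece has infinitely
many lifts in a block above it.

\begin{lemma}\label{le:full}
  If $T\to\Gamma$ and $T'\to\Gamma$ are full, and vertices $v\in T$
  and $v'\in T'$ have the same image, then some isomorphism $T\to T'$
  takes $v$ to $v'$.
\end{lemma}

\begin{proof}
  Match the edges at $v$ bijectively with those at $v'$, preserving
  their images in $\Gamma$. The far ends of matched edges again have
  the same image. At such a pair of vertices one edge is already
  matched, which leaves a countable infinity over each incident edge
  of $\Gamma$ on both sides. So the matching can be continued outward.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimal}]
  A full cover followed by a weak covering is full. By Lemma
  \ref{le:full}, all graphs in a bisimilarity class are therefore
  fully covered by the same tree $T$, which is unique up to
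  isomorphism. Let $Q$ be the graph whose vertices are the orbits of
  vertices under the automorphism group of $T$, with one edge
  (possibly a loop) joining two orbits whenever they have adjacent
  representatives. The projection $T\to Q$ is a weak covering.

  Let $\Gamma$ belong to the class. By Lemma \ref{le:full}, vertices
  of $T$ with the same image in $\Gamma$ lie in the same orbit, so
  $T\to Q$ factors through a homomorphism $\Gamma\to Q$. This is a
  weak covering, because an edge of $Q$ can be lifted to $T$ and then
  projected to $\Gamma$. Thus $Q$ belongs to the class and is minimal.
  If the class contains a finite graph, then any two minimal members
  are finite and map onto each other, so they are isomorphic.

  Finally, $T$ determines $Q$ by construction, and $Q$ determines $T$
  as its full cover. For the class of $\Gamma(M)$ the tree $T$ is
  $BS(M)$, which proves the second assertion.
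\end{proof}

\end{document}
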